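\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cg}{\mathcal{C}_{g,1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}

\title[The variation map and factorization formulas]
{The variation map and factorization formulas for homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakasai's factorization formula expresses the higher-order Alexander
invariants of the closing of a homology cylinder in terms of its
Reidemeister torsion and its Magnus matrix. We give a short proof by
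comparing the cokernels of two maps into the first twisted homology of
the cylinder, the inclusion and the variation. The same argument gives
his formulas for mapping tori and for ordinary Alexander polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $M$ be a homology cylinder over the surface $\Sigma=\Sigma_{g,1}$,
in the sense of Habiro \cite{ha} and Garoufalidis-Levine \cite{gl}.
Its boundary consists of two copies $i_+(\Sigma)$ and $i_-(\Sigma)$ of
the surface, and gluing them together gives a closed 3-manifold $C_M$,
the {\it closing} of $M$. When $M$ comes from a mapping class, $C_M$ is
an open book, and its Alexander invariants can be read from the Magnus
matrix of the monodromy. In general a correction term is needed.

Sakasai \cite[Theorem 6.8]{sa} determined this term for the
higher-order Alexander invariants of Cochran \cite{coc} and Harvey
\cite{har}. If $M$ acts trivially on the nilpotent quotient $N_k$ of
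$\pi_1\Sigma$, his {\it factorization formula} reads
\[\overline{\delta}_{N_k}^{\psi}(C_M)=d_{N_k}^{\psi}(\tau_{N_k}(M))
+\overline{d}_{N_k}^{\psi}(I_{2g}-r_k(M)),\]
where $\tau_{N_k}(M)$ is the torsion of $M$ and $r_k(M)$ is its Magnus
matrix. The model for it is a theorem of Kirk-Livingston-Wang
\cite{klw} on string links, which they treat both by Fox calculus and
by commutative torsions. Sakasai's proof factorizes the Fox matrix of
a special presentation of $\pi_1 C_M$. As this matrix is always
singular, the proof also has to find null vectors on both sides, show
that they are integral and primitive, and follow non-commutative minors
through changes of bases
\cite[Lemmas 5.1, 5.4, 6.3, 6.9 and Proposition 6.4]{sa}.
Goda-Sakasai \cite{gs} later used presentations of the same kind to
factorize the torsion of a homologically fibered knot.

Our purpose is to prove the formula without presentations. We observe
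that the left-hand side and the torsion term are the dimensions of the
cokernels of two maps
\[H_1(\Sigma,\partial\Sigma)\xrightarrow{\ i_+-i_-\ }H_1(M)
\xleftarrow{\ i_+\ }H_1(\Sigma),\]
with coefficients in a skew Laurent polynomial ring. The two outer
modules are free of the same rank. Hence the dimensions differ by the
degree of the determinant of $i_+^{-1}(i_+-i_-)$, and this is the
remaining term. The tools are diagonalization of matrices and
Poincar\'e duality for the surface. From \cite{sa} we take only the
definitions and the statements to be proved.

The ingredients have precedents. The map $i_+-i_-$ is a twisted form of
the classical variation map of an open book (see Kauffman \cite{ka}).
Cimasoni-Turaev \cite{ct} use the difference of two inclusion maps to
study tangles and the Alexander polynomials of their closures. The
relation between degrees of Dieudonn\'e determinants and dimensions,
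and the vanishing of $H_0$ for non-cyclic coefficient groups, can be
found in Friedl \cite{fr}. We do not need his theorem comparing the
torsion of a complex with its Alexander polynomials, since the torsion
of $C_M$ plays no role here.

Section \ref{sec:def} recalls the torsion and the Magnus matrix.
Section \ref{sec:degree} recalls the degrees and proves two lemmas of
linear algebra. In Section \ref{sec:factor} we prove the formula above
(Theorem \ref{closing}), and then its companions
\cite[Theorems 6.11 and 6.12]{sa} for mapping tori and for Alexander
polynomials.

\section{Homology cylinders and the Magnus representation}\label{sec:def}
The surface $\Sigma$ is compact, connected and oriented, has genus
$g\ge1$, and has one boundary circle $\zeta$. We give it the usual cell
structure with one vertex $p\in\partial\Sigma$, edges
$\gamma_1,\ldots,\gamma_{2g},\zeta$ and one face, so that
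$\zeta=\prod_{i=1}^g[\gamma_i,\gamma_{g+i}]$ in $\pi_1\Sigma$.

A {\it homology cylinder} is a compact oriented 3-manifold $M$ with
embeddings $i_+,i_-:\Sigma\to\partial M$ which identify $\partial M$
with the double $\Sigma\cup_{\partial\Sigma}(-\Sigma)$ and which both
induce isomorphisms $H_\ast(\Sigma;\Z)\cong H_\ast(M;\Z)$. We put
$\Sigma^\pm=i_\pm(\Sigma)$. For $k\ge2$, let $N_k(Y)$ be the quotient
of $\pi_1Y$ by the $k$-th term of its lower central series, indexed so
that $N_2(Y)=H_1(Y;\Z)$, and let $N_k=N_k(\Sigma)$. Stallings' theorem
\cite{st} says that $i_+$ and $i_-$ induce isomorphisms
$N_k\cong N_k(M)$. We write $M\in\Cg[k]$ if these coincide, and we fix
such an $M$ from now on.

Let $\Sigma_g$ be the closed surface obtained by capping off $\Sigma$.
The letter $\Gamma$ stands for one of the groups
\[N_k,\qquad N_{k,T}:=N_k(\Sigma_g)\times\langle\lambda\rangle,\]
where $\langle\lambda\rangle$ is infinite cyclic. The second is used
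only for mapping tori. Both are torsion-free nilpotent (see \cite{la}
for $\Sigma_g$), so $\Z\Gamma$ is an Ore domain and has a skew field of
fractions $\KK=\KK_\Gamma$. The natural map
$\rho:\pi_1M\to N_k\to\Gamma$ satisfies $\rho\, i_+=\rho\, i_-$, and
it twists all coefficients below. As in \cite{sa}, chain groups are
right modules of column vectors, and a bar denotes the involution
induced by $x\mapsto x^{-1}$ on $\Gamma$. The lift of a loop $l$
starting at $\widetilde p$ ends at $\widetilde p\,\rho(l)^{-1}$.

Build $M$ from a collar of $\Sigma^+$ by attaching 1- and 2-handles.
The handle chain complex of $(M,\Sigma^+)$ over $\Z\Gamma$ consists of
a single matrix $D:C_2\to C_1$. Since $H_\ast(M,\Sigma^+;\Z)=0$, this
matrix is square and its augmentation is invertible. By Strebel's
theorem (\cite{str}, see also \cite[Section 2]{cot}), every such matrix
over the group ring of a poly-torsion-free-abelian group, in particular
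over $\Z\Gamma$, is invertible over the field of fractions. The same
applies to $\Sigma^-$, so
\begin{equation}\label{eq:acyclic}
H_\ast(M,\Sigma^\pm;\KK)=0.
\end{equation}

\begin{definition}
(1) The {\it torsion} $\tau_\Gamma(M)\in K_1(\KK)/(\pm\Gamma)$ is the
Reidemeister torsion of $C_\ast(M,\Sigma^+;\KK)$. Since torsions can be
computed from handles \cite[Section 9]{mi}, it is the class of $D$.

\noindent
(2) The {\it Magnus matrix} $r$ is the matrix of the automorphism
$i_+^{-1}i_-$ of $H_1(\Sigma,p;\KK)=\KK^{2g}$ in the basis given by the
lifts of $\gamma_1,\ldots,\gamma_{2g}$ starting at $\widetilde p$. It
is written $r_k(M)$ if $\Gamma=N_k$, and $r_{k,T}(M)$ if
$\Gamma=N_{k,T}$.
\end{definition}

\section{Higher-order Alexander invariants and degrees of matrices}
\label{sec:degree}
Fix a primitive class $\psi\in H^1(\Gamma;\Z)$, that is, an epimorphism
$\Gamma\to\Z$, and put $\Gamma^\psi=\Ker\psi$. Inverting the non-zero
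elements of $\Z\Gamma^\psi$ in $\Z\Gamma$ gives a skew Laurent
polynomial ring
\[R=\KK_{\Gamma^\psi}[t^{\pm1}],\qquad \Z\Gamma\subset R\subset\KK.\]
The degree of a non-zero element of $R$ is its highest exponent minus
its lowest. It extends to a homomorphism $\deg:\KK^\times\to\Z$, and we
put $\deg0=\infty$. For a right $R$-module $H$, let $\dim H$ be its
dimension over $\KK_{\Gamma^\psi}$, and let $H_\KK=H\otimes_R\KK$. We
use the following standard properties (see \cite{coc,har}).
\begin{itemize}
\item[(P1)] $R$ is a left and right Euclidean domain with field of
fractions $\KK$. In particular $\KK$ is flat over $R$, matrices over
$R$ can be diagonalized by elementary operations, and finitely
generated torsion-free modules are free.
\item[(P2)] $\dim$ is additive in short exact sequences, and
$\dim R/aR=\deg a$ for all $a\in R$.
\end{itemize}

For a square matrix $A$ over $\KK$, let $\deg A$ be the degree of its
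Dieudonn\'e determinant if $A$ is invertible, and $\infty$ otherwise.
This is additive for products and for block triangular matrices.
Diagonalization and (P2) give
\begin{equation}\label{eq:deg}
\deg A=\dim\Coker(A:R^n\to R^n)\qquad
\text{if $A$ has entries in $R$.}
\end{equation}
In particular, changes of $R$-bases do not affect degrees.

\begin{definition}\label{def:degree}
(1) For a finite connected complex $Y$ with an epimorphism
$\pi_1Y\to\Gamma$, the {\it higher-order Alexander invariants}
$\overline{\delta}_\Gamma^\psi(Y)$ and $\delta_\Gamma^\psi(Y)$ are the
dimensions of $H_1(Y;R)$ and of its torsion submodule, respectively.

\noindent
(2) Let $A$ be an $n\times n$ matrix over $\KK$. We need the following
values of the {\it torsion-degree functions} of
\cite[Definition 5.5]{sa}. If $\rank A=n$, then
$d_\Gamma^\psi(A)=\deg A$. If $\rank A<n-1$, then
$\overline{d}_\Gamma^\psi(A)=\infty$. If $\rank A=n-1$, let $u$
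generate the left module of rows over $R$ with $uA=0$, and let $v$
generate the right module of columns over $R$ with $Av=0$. Then
\[\overline{d}_\Gamma^\psi(A)=\deg A_{(i,j)}-\deg u_i-\deg v_j,\]
where $u_i\neq0$, $v_j\neq0$, and $A_{(i,j)}$ is $A$ without its $i$-th
row and $j$-th column.
\end{definition}

\noindent
The vectors $u$ and $v$ are unique up to units of $R$. For the matrices
we use, independence of $i$ and $j$ will follow from Lemma
\ref{lem:minor}. Applying \eqref{eq:deg} to $D$, we have
\begin{equation}\label{eq:tau}
d_\Gamma^\psi(\tau_\Gamma(M))=\deg D=\dim H_1(M,\Sigma^+;R)<\infty.
\end{equation}

\begin{lem}\label{lem:compare}
Let $f,h:R^n\to H$ be homomorphisms to a finitely generated $R$-module.
If $f_\KK$ is an isomorphism, then
\[\dim\Coker h=\dim\Coker f+\deg(f_\KK^{-1}h_\KK).\]
\end{lem}
\begin{proof}
The torsion submodule $T$ of $H$ has finite dimension, and
$H/T\cong R^n$. Let $f',h':R^n\to R^n$ be the maps induced by $f,h$.
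In the exact sequence
\[T\longrightarrow\Coker h\longrightarrow\Coker h'\longrightarrow0\]
the first map is injective if $h'$ is injective. Hence
$\dim\Coker h=\dim T+\deg h'$ by \eqref{eq:deg}, both sides being
infinite if $h'$ is not injective. The same holds for $f$, with finite
values, and $f_\KK^{-1}h_\KK=(f')^{-1}h'$.
\end{proof}

\begin{lem}\label{lem:minor}
Let $u:R^n\to R$ be surjective and let $v:R\to R^n$ be split injective,
so that $P=\Ker u$ and $Q=R^n/vR$ are free of rank $n-1$. If $A$ is a
composite
\[\KK^n\twoheadrightarrow Q_\KK\xrightarrow{\ X\ }P_\KK
\hookrightarrow\KK^n,\]
then $\overline{d}_\Gamma^\psi(A)=\deg X$, where $X$ is written in
$R$-bases of $Q$ and $P$.
\end{lem}
\begin{proof}
Since $\rank A=\rank X$, both sides are infinite if $X$ is singular.
Otherwise $u$ and $v$ span the two null spaces of $A$. Having one-sided
inverses over $R$, they are generators as in Definition
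\ref{def:degree}. Let $\iota:R^{n-1}\to Q$ be induced by inserting $0$
as the $j$-th coordinate, and let $\pi:P\to R^{n-1}$ forget the $i$-th
coordinate. Then $A_{(i,j)}=\pi X\iota$, and
\[\Coker\iota\cong R/v_jR,\qquad
\Coker\pi\cong R^n/(P+e_iR)\cong R/u_iR,\]
where $e_i$ is the $i$-th basis vector and the last isomorphism is
induced by $u$. By \eqref{eq:deg},
$\deg A_{(i,j)}=\deg u_i+\deg X+\deg v_j$.
\end{proof}

\section{Factorization formulas}\label{sec:factor}
In this section, coefficients are in $R$ unless indicated.

\subsection{The variation map}
The surface $\Sigma$ collapses onto the bouquet of the $\gamma_i$, and
the pair $(\Sigma,\partial\Sigma)$ has only these edges and one face.
Hence
\[P:=H_1(\Sigma)=\Ker(u:R^{2g}\to R),\qquad
Q:=H_1(\Sigma,\partial\Sigma)=R^{2g}/vR,\]
where $u$ and $v$ are the cellular boundary maps. Their entries are
$u_i=\gamma_i^{-1}-1$ and
$v_j=\overline{\partial\zeta/\partial\gamma_j}$.

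\begin{lem}\label{lem:surface}
$H_0(\Sigma)=0$, the map $u$ is surjective, and $v$ is split injective.
In particular, $P$ and $Q$ are free of rank $2g-1$.
\end{lem}
\begin{proof}
Let $G$ be the image of $\pi_1\Sigma$ in $\Gamma$. We have
\begin{align*}
\Coker u&=H_0(\Sigma)=R\big/\textstyle\sum_{x\in G}(x-1)R,\\
R\big/\textstyle\sum_jRv_j&=H^2(\Sigma,\partial\Sigma)
\cong R\big/\textstyle\sum_{x\in G}R(x-1),
\end{align*}
where the isomorphism is Poincar\'e-Lefschetz duality. As $G$ maps onto
$\Z^{2g}$, it does not embed in $\Z$, so some $x\neq1$ in $G$ has
$\psi(x)=0$. Then $x-1$ is a unit of $R$, and both quotients vanish.
The vanishing of the second says that $v$ has a left inverse.
\end{proof}

Since $\rho\,i_+=\rho\,i_-$, the based lifts of $i_+$ and $i_-$ are
equivariant maps from the same $\Gamma$-covering of $\Sigma$ to that of
$M$. They agree over $\partial\Sigma$, so $i_+-i_-$ is a chain map
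$C_\ast(\Sigma,\partial\Sigma)\to C_\ast(M)$. It induces the
{\it variation}
\[\var:Q\longrightarrow H_1(M).\]
By \eqref{eq:acyclic}, $i_+:P\to H_1(M)$ becomes an isomorphism over
$\KK$. Put $X=(i_+)_\KK^{-1}\var_\KK$. For $c\in H_1(\Sigma,p;\KK)$,
the definition of $r$ gives $i_+c-i_-c=i_+(c-rc)$ in $H_1(M,p;\KK)$.
Therefore $I_{2g}-r$ is the composite
\begin{equation}\label{eq:factor}
\KK^{2g}\twoheadrightarrow Q_\KK\xrightarrow{\ X\ }P_\KK
\hookrightarrow\KK^{2g}.
\end{equation}

\subsection{The closing of a homology cylinder}
Let $\Gamma=N_k$. The closing $C_M$ is obtained from $M$ by identifying
$i_+(x)$ with $i_-(x)$ for all $x\in\Sigma$. Its fundamental group is
the quotient of $\pi_1M$ by the relations
$i_+(\gamma_j)=i_-(\gamma_j)$. Thus $N_k(C_M)=N_k$, and the
$N_k$-covering of $C_M$ is obtained from that of $M$ by identifying the
lifts of $i_+$ and $i_-$.

\begin{thm}[{Sakasai \cite[Theorem 6.8]{sa}}]\label{closing}
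For every $M\in\Cg[k]$ and every primitive $\psi\in H^1(N_k;\Z)$,
\[\overline{\delta}_{N_k}^{\psi}(C_M)=d_{N_k}^{\psi}(\tau_{N_k}(M))
+\overline{d}_{N_k}^{\psi}(I_{2g}-r_k(M))
\ \in\Z_{\ge0}\cup\{\infty\}.\]
\end{thm}
\begin{proof}
Triangulate $M$ so that $i_+$ and $i_-$ are simplicial for one
triangulation of $\Sigma$. The cells of $C_M$ are those of $M$, with
$i_+(e)$ and $i_-(e)$ identified for each cell $e$ of $\Sigma$ not in
$\partial\Sigma$. Hence we have an exact sequence
\[0\longrightarrow C_\ast(\Sigma,\partial\Sigma)
\xrightarrow{\ i_+-i_-\ }C_\ast(M)\longrightarrow C_\ast(C_M)
\longrightarrow0.\]
Since $H_0(\Sigma,\partial\Sigma)=0$ and $H_0(\Sigma)=0$, its homology
sequence and that of the pair $(M,\Sigma^+)$ give
\begin{align*}
H_1(C_M)&=\Coker\bigl(\var:Q\to H_1(M)\bigr),\\
H_1(M,\Sigma^+)&=\Coker\bigl(i_+:P\to H_1(M)\bigr).
\end{align*}
By Lemma \ref{lem:surface}, we can apply Lemma \ref{lem:compare} to
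these two maps, and we obtain
\[\dim H_1(C_M)=\dim H_1(M,\Sigma^+)+\deg X.\]
The first term on the right is $d_{N_k}^\psi(\tau_{N_k}(M))$ by
\eqref{eq:tau}. The second is $\overline{d}_{N_k}^\psi(I_{2g}-r_k(M))$
by \eqref{eq:factor} and Lemma \ref{lem:minor}.
\end{proof}

\begin{remark}
The Magnus matrix does not see the torsion submodule of $H_1(M)$.
Because $P$ and $Q$ are free, this submodule injects into both
cokernels when they have finite dimension, and so it cancels. This is
the reason for defining the variation on $H_1(\Sigma,\partial\Sigma)$
and not on $H_1(\Sigma,p)$.
\end{remark}

\subsection{The mapping torus of a homology cylinder}
Attach a 2-handle to $M$ along $i_\pm(\partial\Sigma)$. The result
$\widehat M$ is a cobordism between two copies $i_\pm(\Sigma_g)$ of the
closed surface, whose base points we join by an arc across the handle.
Identifying the two copies gives the {\it mapping torus} $T_M$. The arc
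becomes a loop $\lambda$, oriented so that
$i_-(\gamma_j)=\lambda\,i_+(\gamma_j)\lambda^{-1}$. Since $M\in\Cg[k]$,
we have $N_k(T_M)=N_{k,T}$, and we now take $\Gamma=N_{k,T}$.

\begin{thm}[{Sakasai \cite[Theorem 6.11]{sa}}]\label{torus}
For every $M\in\Cg[k]$ and every primitive $\psi\in H^1(N_{k,T};\Z)$,
the invariants $\overline{\delta}_{N_{k,T}}^{\psi}(T_M)$ and
$\delta_{N_{k,T}}^{\psi}(T_M)$ are finite, and both are equal to
\[d_{N_{k,T}}^{\psi}(\tau_{N_{k,T}}(M))
+d_{N_{k,T}}^{\psi}(I_{2g}-\lambda r_{k,T}(M))-2|\psi(\lambda)|.\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:surface}, $H_0(\Sigma_g)=0$, and
$H_1(\Sigma_g)=P/vR\subset Q$ is free. By excision,
$H_\ast(\widehat M,i_+(\Sigma_g))\cong H_\ast(M,\Sigma^+)$. The element
$\lambda$ is central in $\Gamma$, and the gluing gives an exact
sequence
\[0\longrightarrow C_\ast(\Sigma_g)
\xrightarrow{\ i_+-\lambda i_-\ }C_\ast(\widehat M)
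\longrightarrow C_\ast(T_M)\longrightarrow0.\]
So the maps $i_+-\lambda i_-$ and $i_+$ from $H_1(\Sigma_g)$ to
$H_1(\widehat M)$ have cokernels $H_1(T_M)$ and $H_1(M,\Sigma^+)$, and
$i_+$ is an isomorphism over $\KK$. Lemma \ref{lem:compare} gives
\[\dim H_1(T_M)=\deg D+\deg(1-\lambda\widehat r\,),\]
where $\widehat r=i_+^{-1}i_-$ on $H_1(\Sigma_g;\KK)$. By
\eqref{eq:factor}, $r$ preserves the flag
$v\KK\subset P_\KK\subset\KK^{2g}$ and is the identity on the lines
$v\KK$ and $\KK^{2g}/P_\KK$. By naturality it induces $\widehat r$ on
$P_\KK/v\KK$. Hence
\begin{equation}\label{eq:torus}
\dim H_1(T_M)=\deg D+\deg(I_{2g}-\lambda r)-2\deg(1-\lambda),
\end{equation}
and $\deg(1-\lambda)=|\psi(\lambda)|$.

It remains to see that $I_{2g}-\lambda r$ is invertible, for then
$H_1(T_M)$ has finite dimension and is a torsion module. Since $\rho$
takes values in $N_k(\Sigma_g)$, the entries of $r$ lie in
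$\KK_0=\KK_{N_k(\Sigma_g)}$, and $\KK$ is the field of fractions of the
polynomial ring $\KK_0[\lambda]$. If $c=\lambda rc$ with $c\neq0$, we
may clear denominators and assume $c\in\KK_0[\lambda]^{2g}$. The lowest
power of $\lambda$ occurring in $c$ does not occur in $\lambda rc$, a
contradiction.
\end{proof}

\subsection{The commutative case}
Let $k=2$, so that $\Z\Gamma$ is a commutative unique factorization
domain. For $Y=C_M$ or $T_M$, let $\Delta_Y$ be the Alexander
polynomial. In our conventions, $\overline{\Delta_Y}$ is the greatest
common divisor of the first elementary ideal of $H_1(Y,p;\Z\Gamma)$.
All $u_i$ and $v_j$ are non-zero, and the {\it Alexander rational
function} of $M$ is, up to sign,
\[\Delta(M)=\frac{\det\bigl((I_{2g}-r_2(M))_{(i,j)}\bigr)}{u_iv_j}.\]
We identify $\tau_{N_2}(M)$ with $\det D$, and write $\doteq$ for
equality up to $\pm\Gamma$.

\begin{thm}[{Sakasai \cite[Theorem 6.12]{sa}}]
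For every $M\in\Cg[2]$,
\begin{align*}
\overline{\Delta_{C_M}}&\doteq\tau_{N_2}(M)\cdot\Delta(M),\\
\overline{\Delta_{T_M}}&\doteq\tau_{N_2}(M)\cdot
\det(I_{2g}-\lambda r_{2,T}(M))\cdot(1-\lambda^{-1})^{-2}.
\end{align*}
\end{thm}
\begin{proof}
As usual for orders of modules, we compare the two sides at each prime
element $q\in\Z\Gamma$. Let $R$ now be the discrete valuation ring
$(\Z\Gamma)_{(q)}$, let $\deg$ be the multiplicity of $q$, and let
$\dim$ be the length of an $R$-module. Then (P1) and (P2) hold. So does
Lemma \ref{lem:surface}, because $\gamma_1-1$ and $\gamma_2-1$ are
coprime and hence one of them is a unit of $R$. No other property of
$R$ was used in proving Theorem \ref{closing} and \eqref{eq:torus}.
Thus, for $Y=C_M$ and $Y=T_M$, the multiplicity of $q$ in the
right-hand side of the asserted formula is the length of $H_1(Y;R)$,
which is infinite exactly when that side is zero. Since $H_0(Y;R)=0$,
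we have $H_1(Y,p;R)\cong H_1(Y;R)\oplus R$. Elementary ideals commute
with localization, so this length is also the multiplicity of $q$ in
$\overline{\Delta_Y}$. As the units of $\Z\Gamma$ are $\pm\Gamma$, the
theorem follows.
\end{proof}

\end{document}
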